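\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\def\A{{\mathcal A}}
\def\F{{\mathscr F}}
\def\var{\operatorname{Var}}
\def\rem{\medskip\noindent{\bf Remark. }}

\title{Resistance growth of branching random networks\\ by subadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Give each edge $e$ at depth $d$ of a Galton--Watson tree with mean offspring number $m>1$ the resistance $m^d\xi_e$, where the $\xi_e$ are i.i.d., and let $C_n$ be the effective conductance from the root to level $n$. Chen, Hu and Lin proved that $C_n/\E[C_n]$ converges almost surely to the martingale limit of the tree. We give a short proof under the same hypotheses, based on the subadditivity of $n^2C_n$. We also recover their finer asymptotic results, and obtain the leading terms of the expected conductance and resistance under weaker moment assumptions.

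\smallskip
\noindent{\bf AMS 2020 Classification Numbers.} 60F15, 60J80.
\end{abstract}

\section{Introduction}

A graph whose edges carry positive resistances is an electric network, and its effective resistances govern the escape probabilities of the associated reversible random walk. We refer to Lyons and Peres \cite{LP} for this theory. On a tree whose levels grow like $m^d$, resistances of order $m^d$ at depth $d$ lie on the border between recurrence and transience. Addario-Berry, Broutin and Lugosi \cite{ABL} studied random resistances of this critical size on the binary tree, and asked what happens when the tree is random too. Chen, Hu and Lin \cite{CHL} gave the answer. The purpose of this paper is to prove their theorem more simply.

Let $\T$ be a Galton--Watson tree with root $\varnothing$, whose offspring number $\nu$ has law $(p_k)_{k\geq0}$, with $p_0=0$ and $m:=\E[\nu]\in(1,\infty)$. We write $|x|$ for the depth of a vertex $x$, and $\T_n$ for the set of vertices at depth $n$. Given $\T$, let $(\xi_x)_{x\in\T}$ be i.i.d.\ marks with a fixed law on $(0,\infty)$. The edge joining $x\neq\varnothing$ to its parent is said to have depth $|x|$, and receives the resistance $m^{|x|}\xi_x$. The root mark $\xi:=\xi_\varnothing$ belongs to no edge, so it is independent of the network. Denote by $R_n$ the effective resistance between $\varnothing$ and $\T_n$, and put $C_n:=1/R_n$.

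We shall always have $\E[\nu^2]<\infty$. The martingale $W_n:=m^{-n}\#\T_n$ then converges almost surely and in $L^2$ to a limit $W>0$ of mean $1$; see \cite[Chapter I]{AN}. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.1]{CHL}}]
\label{thm:main}
If $\E[\xi+\xi^{-1}+\nu^2]<\infty$, then
\[
\frac{C_n}{\E[C_n]}\longrightarrow W\qquad\text{almost surely.}
\]
\end{theorem}

The proof in \cite{CHL} rests on the nonlinear recursion from $C_n$ to $C_{n+1}$. It establishes that $\E[C_n]$ is of order $1/n$, using a strong law of Pemantle and Peres \cite{PP}, then that $\E[C_n^2]=O(n^{-2})$ and $\E[C_n]/\E[C_{n+1}]=1+O(1/n)$. It concludes by adding up the errors made in linearizing the recursion over about $\log n$ generations. The recursion is also the starting point of two later works: Rousselin \cite{R} treats conductances that are products of random weights along the branches, and Ayuso Ventura and Berger \cite{AVB} treat nonlinear conductances with deterministic resistances. Both contain the case of Theorem \ref{thm:main} in which $\xi$ is constant.

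Our proof uses neither the recursion nor any estimate of a linearization error. Merging the vertices of a single level shows that $n^2C_n$ is subadditive, so $n\E[C_n]$ converges. It also shows that $2nC_{2n}$ is at most the average of $nC_n$ and of a quantity that converges by the law of large numbers. The gap in this inequality is nonnegative, and its expectations telescope when $n$ is repeatedly doubled. Hence the gap tends to zero along doubling sequences, and the theorem follows.

The same tools shorten the proofs of Theorems 1.2--1.4 of \cite{CHL}. Set
\[
b_j:=\E[\xi^j],\qquad w_j:=\E[W^j],\qquad c_1:=b_1w_2 .
\]

\begin{theorem}
\label{thm:mean}
If $\E[\xi+\xi^{-1}+\nu^2]<\infty$, then
\[
\lim_{n\to\infty}n\,\E[C_n]=\frac1{c_1}
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{\E[R_n]}{n}=c_1\,\E[W^{-1}]\in(0,\infty].
\]
\end{theorem}

In \cite{CHL} these limits are obtained when $\E[\xi^2+\xi^{-1}+\nu^3]<\infty$. For constant $\xi$, the first one is known under $\E[\nu^2]<\infty$ from \cite{R,AVB}. As recalled in \cite{CHL}, a result of Dubuc \cite{D} says that $\E[W^{-1}]$ is finite exactly when $p_1m<1$.

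For the next order we assume $\E[\nu^4]<\infty$, which implies $w_4<\infty$ (see \cite{BD}), and define
\begin{equation}
\label{eq:c4}
c_4:=c_1-\frac1{c_1}\Big(b_2w_3+\frac{2b_1^2\,(w_3-w_2^2)}{m-1}\Big).
\end{equation}
The constants $c_1$ and $c_4$ agree with those of \cite{CHL}; see the remark closing Section \ref{sec:rate}. We write $W^{(x)}$ for the martingale limit of the subtree rooted at $x$.

\begin{theorem}[{\cite[Theorem 1.3]{CHL}}]
\label{thm:expansion}
If $\E[\xi^3+\xi^{-1}+\nu^4]<\infty$, then for some real constant $c_0$,
\[
\E[C_n]=\frac1{c_1n}-\frac{c_4\log n+c_0}{c_1^2\,n^2}+O\Big(\frac{(\log n)^2}{n^3}\Big).
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{CHL}}]
\label{thm:rate}
If $\E[\xi^3+\xi^{-1}+\nu^4]<\infty$, then the series
\[
\Lambda:=\sum_{\ell=1}^\infty m^{-\ell}\sum_{|x|=\ell}W^{(x)}\Big(1-\frac{\xi_x}{c_1}W^{(x)}\Big)
\]
converges in $L^2$. With $c_0$ as above, we have in probability
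\[
n\Big(\frac{C_n}{\E[C_n]}-W\Big)\longrightarrow\Lambda
\qquad\text{and}\qquad
R_n-\frac{c_1n+c_4\log n+c_0}{W}\longrightarrow-\frac{c_1\Lambda}{W^2}.
\]
\end{theorem}

Several ideas below come from earlier work. Subadditivity of minimal energies is a basic tool of stochastic homogenization, going back to Dal Maso and Modica \cite{DM}. In that setting, Armstrong and Smart \cite{AS} control errors by the drop of the mean energy between scales. Inequality \eqref{eq:sub} has the form considered by Akcoglu and Sucheston \cite{AkS} in their operator version of Kingman's theorem, although we need no ergodic theorem. From \cite{CHL} we keep the uniform flow, which they use following \cite{PP}, the variance identity in \eqref{eq:A}, and the use of monotonicity to pass from subsequences to the whole sequence.

Section \ref{sec:prelim} contains the subadditive inequality, and Section \ref{sec:bounds} two elementary bounds. Theorem \ref{thm:main} and the first limit in Theorem \ref{thm:mean} are proved in Section \ref{sec:as}. The last two sections are not needed for the main theorem: Section \ref{sec:rate} proves Theorems \ref{thm:expansion} and \ref{thm:rate}, and Section \ref{sec:resistance} completes Theorem \ref{thm:mean}. We assume $\E[\xi+\xi^{-1}+\nu^2]<\infty$ throughout.

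\section{Preliminaries}
\label{sec:prelim}

Besides the series and parallel laws, we use two facts from \cite[Chapter 2]{LP}. Thomson's principle states that the effective resistance is the least energy $\sum_e r(e)\theta(e)^2$ of a unit flow $\theta$ between the terminals, where $r(e)$ is the resistance of $e$. Rayleigh's principle implies that merging vertices cannot increase the effective resistance. In particular, $C_n$ is nonincreasing in $n$.

If $F$ is a function of the marked tree, let $F^{(x)}$ be the same function evaluated on the marked subtree rooted at $x$, with depths counted from $x$. Define
\[
\A^kF:=m^{-k}\sum_{|x|=k}F^{(x)} .
\]
Thus $\A^k$ is the $k$-th power of $\A:=\A^1$, and $\A^kW=W$. Let $\F_k$ be the $\sigma$-field generated by the unmarked tree up to depth $k$, so that $W_k=\E[W\mid\F_k]$. Given $\F_k$, the variables $F^{(x)}$, $|x|=k$, are independent copies of $F$. Hence, for $F\in L^1$ and $F\in L^2$ respectively,
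\begin{equation}
\label{eq:A}
\E[\A^kF]=\E[F],\qquad
\E\big[(\A^kF-\E[F]\,W_k)^2\big]=m^{-k}\var[F].
\end{equation}

\begin{lemma}
\label{lem:sub}
For all $k,n\geq1$,
\begin{equation}
\label{eq:sub}
(k+n)^2\,C_{k+n}\leq k^2\,C_k+n^2\,\A^kC_n .
\end{equation}
\end{lemma}

\begin{proof}
Merge $\T_k$ into one vertex. The network up to depth $k+n$ becomes two networks in series. The first has conductance $a=C_k$. The second consists of the subtrees rooted in $\T_k$, placed in parallel, and has conductance $b=\A^kC_n$. Therefore $R_{k+n}\geq a^{-1}+b^{-1}$, and the Cauchy--Schwarz inequality gives $a^{-1}+b^{-1}\geq(k+n)^2/(k^2a+n^2b)$.
\end{proof}

\section{Bounds on the conductance}
\label{sec:bounds}

The main theorem needs only the cases $p=1,2$ of the following crude estimate.

\begin{lemma}
\label{lem:crude}
For all integers $n\geq p\geq1$, we have $\E[C_n^p]\leq\E[\xi^{-1}]^p\,\E[W^p]$.
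\end{lemma}

\begin{proof}
For $1\leq k\leq n$, contracting all edges of depth other than $k$ gives $C_n\leq\A^k(\xi^{-1})$. Given $\T$, these upper bounds are independent, with means $\E[\xi^{-1}]W_k$. Multiplying the first $p$ of them yields $\E[C_n^p]\leq\E[\xi^{-1}]^p\,\E[W_1\cdots W_p]$. The last expectation is at most $\E[W^p]$ by the inequalities of H\"older and Jensen.
\end{proof}

\begin{lemma}
\label{lem:gamma}
The sequence $n\E[C_n]$ converges to a finite limit $\gamma\geq1/c_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:A} and \eqref{eq:sub}, the finite numbers $n^2\E[C_n]$ form a subadditive sequence, so the limit exists and is finite by Fekete's lemma. Send the amount $m^{-|x|}W^{(x)}/W$ to each vertex $x\neq\varnothing$ from its parent. Since $\A W=W$, this is a unit flow, and Thomson's principle gives
\begin{equation}
\label{eq:flow}
R_n\leq\frac{\mathcal E_n}{W^2},\qquad\text{where }\ \mathcal E_n:=\sum_{k=1}^n\A^k(\xi W^2).
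\end{equation}
Thus $W\leq\sqrt{C_n\mathcal E_n}$. By Cauchy--Schwarz, $1=\E[W]^2\leq\E[C_n]\,\E[\mathcal E_n]=c_1n\,\E[C_n]$.
\end{proof}

\section{Almost sure convergence}
\label{sec:as}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $U_n:=nC_n$ and $u_n:=\E[U_n]$. Since $u_n\to\gamma>0$, it suffices to show that $U_n\to\gamma W$ almost surely. By \eqref{eq:A} and Lemma \ref{lem:crude},
\[
\sum_{n\geq2}\E\big[(\A^nU_n-u_nW_n)^2\big]\leq\sum_{n\geq2}m^{-n}n^2\,\E[C_n^2]<\infty,
\]
so $\A^nU_n\to\gamma W$ almost surely. Taking $k=n$ in \eqref{eq:sub}, we may write
\[
U_{2n}=\tfrac12\,(U_n+\A^nU_n)-\delta_n,
\qquad\text{with }\ \delta_n\geq0\ \text{ and }\ \E[\delta_n]=u_n-u_{2n}.
\]
Fix an integer $q\geq1$. The sum $\sum_{j\geq0}\E[\delta_{q2^j}]$ telescopes and is at most $u_q$, so $\delta_{q2^j}\to0$ almost surely. Along $n=q2^j$ we therefore have, almost surely,
\[
U_{2n}-\gamma W=\tfrac12\,(U_n-\gamma W)+o(1).
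\]
This forces $U_{q2^j}\to\gamma W$ as $j\to\infty$.

To fill the gaps, fix an integer $Q\geq1$. Each $n\geq Q$ satisfies $q2^j\leq n<(q+1)2^j$ for some $j\geq0$ and some $q\in\{Q,\dots,2Q-1\}$. As $C_n$ is nonincreasing,
\[
\frac{Q}{Q+1}\,U_{(q+1)2^j}\leq U_n\leq\frac{Q+1}{Q}\,U_{q2^j}.
\]
Only finitely many values of $q$ occur. Letting $n\to\infty$ and then $Q\to\infty$ finishes the proof.
\end{proof}

The value of $\gamma$ played no role above, and can now be read off from the convergence. Set
\[
x_n:=\E[C_n],\qquad B_n:=\frac{\xi C_n^2}{1+\xi C_n}.
\]
The series and parallel laws give $C_{n+1}=\A\big(C_n/(1+\xi C_n)\big)$, so that
\begin{equation}
\label{eq:rec}
C_{n+1}=\A(C_n-B_n),\qquad x_n-x_{n+1}=\E[B_n].
\end{equation}
Since $n^2B_n\to\gamma^2\xi W^2$ almost surely, Fatou's lemma shows that $\liminf n^2(x_n-x_{n+1})\geq c_1\gamma^2$. Writing $x_n=\sum_{k\geq n}(x_k-x_{k+1})$, we obtain $\gamma\geq c_1\gamma^2$. With Lemma \ref{lem:gamma} this gives $\gamma=1/c_1$, which is the first limit in Theorem \ref{thm:mean}. In particular,
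\begin{equation}
\label{eq:as}
nC_n\longrightarrow W/c_1\qquad\text{almost surely.}
\end{equation}

\section{Rate of convergence and asymptotic expansion}
\label{sec:rate}

In this section $\E[\xi^3+\xi^{-1}+\nu^4]<\infty$, $n\geq4$, and $\|\cdot\|_p$ is the $L^p$ norm. Conditioning on $\F_k$ and using convexity, we get $\|\A^kC_4\|_4\leq\|W\|_4\|C_4\|_4$, which is finite by Lemma \ref{lem:crude}. By \eqref{eq:sub}, the quantity $n^2\|C_n\|_4$ thus increases by at most a constant when $n$ increases by $4$. Hence
\begin{equation}
\label{eq:L4}
\|C_n\|_4=O(n^{-1}),\qquad \|B_n\|_2\leq\sqrt{b_2}\,\|C_n\|_4^2=O(n^{-2}).
\end{equation}

Both theorems will follow from the next lemma on $D_n:=C_n-x_nW$. The iteration in its proof is a rescaled form of the one in \cite[Section 5]{CHL}. We use the fact that its terms are exactly centered.

\begin{lemma}
\label{lem:D}
The series $\Lambda$ converges in $L^2$. Moreover, $\|D_n\|_2=O(n^{-2})$ and $n^2D_n\to\Lambda/c_1$ in $L^1$.
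\end{lemma}

\begin{proof}
By \eqref{eq:A}, the operator $\A$ is a contraction of $L^1$, and it multiplies the $L^2$ norm of a centered variable by $m^{-1/2}$. As $G:=W(1-\xi W/c_1)$ is centered and square integrable, $\Lambda=\sum_{\ell\geq1}\A^\ell G$ converges in $L^2$.

The variables $D_n$ and $H_n:=\E[B_n]W-B_n$ are centered, and \eqref{eq:rec} gives
\begin{equation}
\label{eq:D}
D_{n+1}=\A(D_n+H_n),\qquad\text{so}\qquad
D_n=\A^{n-4}D_4+\sum_{\ell=1}^{n-4}\A^\ell H_{n-\ell}.
\end{equation}
The term $\A^{n-4}D_4$ is exponentially small in $L^2$. By \eqref{eq:L4} and $n/(n-\ell)\leq\ell+1$, there is a constant $K$ such that
\[
\|n^2\A^\ell H_{n-\ell}\|_2\leq K(\ell+1)^2m^{-\ell/2},\qquad 1\leq\ell\leq n-4.
\]
This bound is summable in $\ell$, so $\|D_n\|_2=O(n^{-2})$. Next, $n^2B_n$ is bounded in $L^2$ and tends almost surely to $\xi W^2/c_1^2$, hence also in $L^1$. It follows that $n^2\A^\ell H_{n-\ell}\to\A^\ell G/c_1$ in $L^1$ for each fixed $\ell$. The same summable bound lets us pass to the limit in \eqref{eq:D}.
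\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
Let $d_n:=\E[WD_n]=O(n^{-2})$. Since $C_n=x_nW+D_n$,
\[
\E[C_n^2]=w_2x_n^2+2x_nd_n+O(n^{-4}).
\]
Both $C_n^3$ and $x_nWC_n^2$ differ from $(x_nW)^3$ by at most $|D_n|(C_n+x_nW)^2$. This variable has mean $O(n^{-4})$, by Cauchy--Schwarz, \eqref{eq:L4} and Lemma \ref{lem:D}. We also have $|B_n-\xi C_n^2+\xi^2C_n^3|\leq\xi^3C_n^4$ and $|B_n-\xi C_n^2|\leq\xi^2C_n^3$, with $\xi$ independent of $(C_n,W)$. Consequently,
\begin{align}
\E[B_n]&=c_1x_n^2+2b_1x_nd_n-b_2w_3x_n^3+O(n^{-4}),\label{eq:EB}\\
\E[WB_n]&=b_1w_3x_n^2+O(n^{-3}).\notag
\end{align}

For centered $F\in L^2$, the off-diagonal terms of $\E[\A W\cdot\A F]$ vanish, so $\E[W\A F]=m^{-1}\E[WF]$. Applying this to \eqref{eq:D}, and setting $\beta:=b_1(w_3-w_2^2)/(m-1)$, we find
\[
m\,d_{n+1}=d_n+w_2\E[B_n]-\E[WB_n]=d_n-(m-1)\beta x_n^2+O(n^{-3}).
\]
As $x_n^2-x_{n+1}^2=O(n^{-3})$, the numbers $e_n:=d_n+\beta x_n^2$ satisfy $m\,e_{n+1}=e_n+O(n^{-3})$. Since $m>1$, this gives $e_n=O(n^{-3})$. Now \eqref{eq:rec} and \eqref{eq:EB} yield
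\[
x_{n+1}=x_n-c_1x_n^2+(2b_1\beta+b_2w_3)\,x_n^3+O(n^{-4}).
\]
We finish as in \cite{ABL,CHL} by taking reciprocals. By \eqref{eq:c4},
\[
\frac1{x_{n+1}}-\frac1{x_n}=c_1+c_1c_4\,x_n+O(n^{-2}).
\]
A first summation gives $1/x_n=c_1n+O(\log n)$, so $c_1x_n=n^{-1}+O(n^{-2}\log n)$. Inserting this and summing again, we obtain a constant $c_0$ such that
\begin{equation}
\label{eq:recip}
\frac1{x_n}=c_1n+c_4\log n+c_0+O\Big(\frac{\log n}{n}\Big).
\end{equation}
Inverting \eqref{eq:recip} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
By Lemma \ref{lem:D}, \eqref{eq:as} and $nx_n\to1/c_1$, we have in probability
\[
n\Big(\frac{C_n}{x_n}-W\Big)=\frac{n^2D_n}{nx_n}\longrightarrow\Lambda,
\qquad
R_n-\frac1{x_nW}=-\frac{n^2D_n}{(nC_n)(nx_n)W}\longrightarrow-\frac{c_1\Lambda}{W^2}.
\]
It remains to substitute \eqref{eq:recip} for $1/x_n$.
\end{proof}

\rem The constants of \cite{CHL} are expressed through $a_1=m^{-2}\E[\nu(\nu-1)]$ and $a_2=m^{-3}\E[\nu(\nu-1)(\nu-2)]$. Taking second and third moments in $W=\A W$ gives
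\[
w_2=\frac{a_1}{1-m^{-1}},\qquad w_3=\frac1{1-m^{-2}}\Big(\frac{3a_1^2}{m-1}+a_2\Big).
\]
Their constants $c_1,c_2,c_3$ are therefore $b_1w_2$, $w_3$ and $2b_1(w_2^2-w_3)/m$. With these values, their definition $c_4=\frac{b_1}{1-m^{-1}}\big(\frac{c_3}{c_1}+a_1\big)-b_2\frac{c_2}{c_1}$ becomes \eqref{eq:c4}.

\section{The expected resistance}
\label{sec:resistance}

We return to the assumption $\E[\xi+\xi^{-1}+\nu^2]<\infty$. By \eqref{eq:as} and Fatou's lemma,
\[
\liminf_{n\to\infty}\frac{\E[R_n]}{n}\geq c_1\E[W^{-1}].
\]
This settles the case $\E[W^{-1}]=\infty$. Otherwise, the matching upper bound follows from \eqref{eq:flow} and the next lemma by averaging over $k\leq n$, and Theorem \ref{thm:mean} is proved.

\begin{lemma}
If $\E[W^{-1}]<\infty$, then $\limsup_{k\to\infty}\E\big[W^{-2}\A^k(\xi W^2)\big]\leq c_1\E[W^{-1}]$.
\end{lemma}

\begin{proof}
Let $V_1,V_2,\dots$ be independent copies of $W$, and set
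\[
S_N:=V_1+\dots+V_N,\qquad h(N):=N^2\,\E[V_1^2/S_N^2]\leq N^2.
\]
For $N\geq3$, the arithmetic--geometric mean inequality and Jensen's inequality give
\[
\E[(N/S_N)^3]\leq\E[W^{-3/N}]^N\leq\E[W^{-1}]^3 .
\]
The variables $(N/S_N)^2$, $N\geq3$, are thus uniformly integrable, and their means tend to $1$ by the law of large numbers. Removing $V_1$ from the denominator shows that $h(N)\leq w_2\,\E[(N/S_{N-1})^2]$ for $N\geq2$. Hence $\limsup_Nh(N)\leq w_2$, and $h$ is bounded.

Now write $W=\A^kW$ and condition on $\F_k$. Since $W_k^{-1}\leq\E[W^{-1}\mid\F_k]$ by Jensen's inequality,
\[
\E\big[W^{-2}\A^k(\xi W^2)\big]=b_1\,\E\Big[\frac{h(\#\T_k)}{W_k}\Big]\leq b_1\,\E\Big[\frac{h(\#\T_k)}{W}\Big].
\]
The last integrand is dominated by $(\sup h)/W$, and $\#\T_k\to\infty$ almost surely. The reverse Fatou lemma concludes the proof.
\end{proof}

\end{document}
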